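\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}

\begin{document}

\title[A short passage from local to global Kato smoothing]
{A short passage from local to global Kato type smoothing estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Lee's theorem that local-in-time Kato type
smoothing estimates imply global-in-time ones, for dispersive equations of
order $m$ in $\R^n$. The proof consists of one kernel bound, a $TT^*$
argument and Young's inequality. It gives Lee's statement in full when
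$m\le n$. When $m>n$ we show that the statement is false as formulated, and
the same proof gives a corrected version. Moreover, for time exponents
$r>2m/n$ the local and global estimates are equivalent, with no loss of
regularity or integrability. This includes the maximal estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $m>1$. Throughout, $\Phi$ is a real function, smooth on
$\R^n\setminus0$, such that
\begin{equation}\label{cond}
\nabla\Phi(\xi)\neq0
\quad\text{and}\quad
\Phi(\lambda\xi)=\lambda^m\Phi(\xi)
\qquad(\xi\ne0,\ \lambda>0).
\end{equation}
The solution of $i\partial_tu+\Phi(D)u=0$ with $u(0,\cdot)=f$ is
\[
u(t,x)=e^{it\Phi(D)}f(x)
=\frac1{(2\pi)^n}\int e^{i(x\cdot\xi+t\Phi(\xi))}\hat f(\xi)\,d\xi .
\]
Write $\B^n$ for the unit ball, $\I=[1/2,2]$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The symbol $X^r$ stands for either
$L^q_xL^r_t$ or $L^r_tL^q_x$. Accordingly, for an interval $J$,
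\[
X^r(J)=L^q_x(\B^n;L^r_t(J))
\qquad\text{or}\qquad
X^r(J)=L^r_t(J;L^q_x(\B^n)).
\]
Within one statement, $q$ and the order of integration stay fixed.
As in \cite{JLee}, $K_{loc}(X^r;\alpha)$ and $K_{glb}(X^r;\alpha)$ are the
respective assertions that
\[
\|\langle D\rangle^\alpha u\|_{X^r(\I)}\le C\|f\|_2
\qquad\text{and}\qquad
\|\langle D\rangle^\alpha u\|_{X^r(\R)}\le C\|f\|_2
\]
for every $f\in L^2(\R^n)$.

Our aim is a simple proof of the following theorem of J.~Lee
\cite[Theorem 1.1]{JLee}.

\begin{thm}\label{thm:Lee}
Assume \eqref{cond} with $1<m\le n$. Let $2\le q,r<\infty$,
$r<\tilde r\le\infty$ and $\delta>n(\frac1r-\frac1{\tilde r})$. Then
\begin{itemize}
\item[(i)] $K_{loc}(L^q_xL^r_t;\alpha)$ implies
$K_{glb}(L^q_xL^{\tilde r}_t;\alpha-\delta)$;
\item[(ii)] $K_{loc}(L^r_tL^q_x;\alpha)$ implies
$K_{glb}(L^{\tilde r}_tL^q_x;\alpha-\delta)$.
\end{itemize}
\end{thm}

The hypothesis $m\le n$ does not appear in \cite{JLee}, but the theorem is
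false without it; see Proposition \ref{prop:sharp}. To cover all $m$, the
coefficient $n$ must become $m$, and the low frequencies may have to be
damped. We damp them with the bounded multiplier
\[
W:=|D|\langle D\rangle^{-1}.
\]
The result we actually prove is the following.

\begin{thm}\label{thm:main}
Assume \eqref{cond} with any $m>1$. Let $2\le q,r\le\infty$, and suppose that
$K_{loc}(X^r;\alpha)$ holds. Let either $\tilde r=r$ and $\delta=0$, or
$r<\tilde r\le\infty$ and $\delta>m(\frac1r-\frac1{\tilde r})$. Then
\begin{equation}\label{main}
\|W^\sigma\langle D\rangle^{\alpha-\delta}u\|_{X^{\tilde r}(\R)}\le C\|f\|_2
\end{equation}
for every $\sigma\ge0$ such that $\sigma>\frac m{\tilde r}-\frac n2$.
Equality is allowed in the last condition if $\tilde r>2$.
\end{thm}

Theorem \ref{thm:Lee} is contained in the case $\sigma=0$, because its
hypotheses give $\delta>m(\frac1r-\frac1{\tilde r})$ and
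$\frac m{\tilde r}-\frac n2<0$. Note also that $W^{-\sigma}$ is bounded on data
with $\hat f$ supported in $\{|\xi|\ge1\}$. For such data the factor
$W^\sigma$ can be dropped from \eqref{main}, whatever the value of $m$.
Both corrections are needed.

\begin{prop}\label{prop:sharp}
Let $\Phi$ be any function satisfying \eqref{cond}.
\begin{itemize}
\item[(i)] If $\sigma<\frac m{\tilde r}-\frac n2$, then \eqref{main} fails for
all $\alpha$ and $\delta$.
\item[(ii)] If $m>n$, then both parts of Theorem \ref{thm:Lee} are false.
\item[(iii)] Theorem \ref{thm:main} becomes false if the coefficient $m$ in
the condition on $\delta$ is replaced by a smaller number.
\end{itemize}
\end{prop}

Local smoothing goes back to Kato \cite{Kato} for the KdV equation, and to
Constantin--Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{Vega} for
equations of Schr\"odinger type. For the global $L^2$ theory, where the need
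for care at low frequencies is familiar, see Ruzhansky--Sugimoto \cite{RS}.
The proof in \cite{JLee} starts with a Littlewood--Paley reduction. Wave
packets and induction on scales then lead to time intervals of any length $H$,
at the cost of a factor $H^\epsilon$. This factor is removed by adapting Tao's
sparse covering argument \cite{Tao} to mixed norms and interpolating
restricted type estimates. (See also \cite{CKL} for epsilon removal in mixed
norms.) None of these steps is used here.

The idea behind our proof is that a solution observed on a fixed ball is
almost orthogonal to itself at distant times. This is the time localization
principle of S.~Lee \cite{SLee}, which was reproved by Shao \cite{Shao} and
sharpened by Lee--Rogers \cite{LR}. The closest earlier argument is that of
Cho--Lee--Vargas \cite[Lemma 2.1]{CLV}; see \cite[Proposition 4.1]{JKS} for a
recent variant. From it we borrow the splitting of $TT^*$ into nearby times,
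controlled by the hypothesis, and distant times, controlled by non-stationary
phase. Those lemmas concern a single dyadic block of high frequencies and
bounded times. What we add is the observation that, for intervals of unit
length, one self-similar kernel bound handles all frequencies and all times at
once. Thus no frequency decomposition is made, and there is no loss to
remove. In particular we obtain an exact equivalence.

\begin{cor}\label{cor:equiv}
Let $2\le q,r\le\infty$, and suppose that $r>2m/n$ or $r=2m/n>2$. Then
$K_{loc}(X^r;\alpha)$ and $K_{glb}(X^r;\alpha)$ are equivalent for every
$\alpha\in\R$.
\end{cor}

\begin{proof}
One direction is trivial. For the other, take $\tilde r=r$ and
$\delta=\sigma=0$ in Theorem \ref{thm:main}.
\end{proof}

The value $r=\infty$ is admissible for all $m$ and $n$. So the global maximal
Schr\"odinger estimates of \cite[Corollary 1.3]{JLee} follow directly from
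their local counterparts, such as those of Du--Guth--Li \cite{DGL} and
Du--Zhang \cite{DZ}, and are not affected by Proposition \ref{prop:sharp}.

\smallskip

Section \ref{sec:prelim} contains two elementary inequalities for mixed norms
and the kernel bound. Theorem \ref{thm:main}, and with it Theorem
\ref{thm:Lee}, is proved in Section \ref{sec:proof}. The counterexamples are
in Section \ref{sec:sharp}.

\smallskip

\textit{Notation}. The constants $C,c>0$ may depend on $n$, $\Phi$ and the
exponents, and $p'$ is the exponent conjugate to $p$. We put $I_j=[j,j+1)$ for
$j\in\mathbb Z$. By density it is enough to prove our estimates when $\hat f$
has compact support, and we assume this from now on.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed norms}

Translating $u$ in time does not change the $L^2$ norm of its initial value.
Hence $K_{loc}(X^r;\alpha)$ implies
\begin{equation}\label{transl}
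\|\langle D\rangle^\alpha u\|_{X^r(J)}\le C\|f\|_2
\qquad\text{for all intervals $J$ with $|J|\le3$.}
\end{equation}

Let $Y$ be the mixed norm space on $\R\times\B^n$ with exponents $q',r'$,
taken in the same order as in $X^r$. By the converse of H\"older's inequality,
$\|F\|_{X^r(\R)}$ is the supremum of $|\int F\bar g|$ over bounded functions
$g$ of bounded support with $\|g\|_Y\le1$. For such $g$ we write
\[
g_j(t,x)=\chi_{I_j}(t)g(t,x),\qquad G(t)=\int_{\B^n}|g(t,x)|\,dx .
\]

\begin{lem}\label{lem:mixed}
If $2\le q,r\le\infty$, then $\sum_j\|g_j\|_Y^2\le\|g\|_Y^2$ and
$\|G\|_{r'}\le C\|g\|_Y$.
\end{lem}

\begin{proof}
For $1\le p\le2$, Minkowski's inequality gives
$(\sum_j\|h_j\|_p^2)^{1/2}\le\|(\sum_j|h_j|^2)^{1/2}\|_p$. Apply this to the
outer and then to the inner norm of $Y$. Since $\sum_j|g_j|^2=|g|^2$, the first
claim follows. For the second, note that
$\|G\|_{r'}=\|g\|_{L^{r'}_tL^1_x}\le\|g\|_{L^1_xL^{r'}_t}$ and use H\"older's
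inequality on $\B^n$.
\end{proof}

\subsection{A kernel bound}

Fix $\varphi\in C_0^\infty(\R^n)$ with $0\le\varphi\le1$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Given $\alpha\in\R$, $\sigma\ge0$ and
$0<\epsilon\le1$, set
\[
a(\xi)=|\xi|^\sigma\langle\xi\rangle^{\alpha-\sigma}\varphi(\epsilon\xi),
\qquad
\mathcal K(t,x)=\int e^{i(x\cdot\xi+t\Phi(\xi))}a(\xi)^2\,d\xi .
\]
The cutoff only serves to make the integrals converge. No constant below
depends on $\epsilon$.

\begin{lem}\label{lem:kernel}
If $|t|\ge1$ and $|x|\le2$, then $|\mathcal K(t,x)|\le C|t|^{-(n+2\sigma)/m}$.
\end{lem}

\begin{proof}
Substitute $\xi=\mu\eta$ with $\mu=|t|^{-1/m}\le1$. By homogeneity,
\[
\mathcal K(t,x)=\mu^{n+2\sigma}\int e^{\pm i\Phi(\eta)}b(\eta)\,d\eta,
\qquad
b(\eta)=e^{i\mu x\cdot\eta}|\eta|^{2\sigma}
\langle\mu\eta\rangle^{2\alpha-2\sigma}\varphi(\epsilon\mu\eta)^2 .
\]
We must bound the last integral uniformly in $\mu$, $x$ and $\epsilon$. The
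part $\varphi b$ contributes $O(1)$. The remaining part $h=(1-\varphi)b$ belongs
to $C_0^\infty$ and is supported in $\{|\eta|\ge1\}$. This function and each
of its derivatives are uniformly $O(|\eta|^A)$, where
$A=2\sigma+2|\alpha-\sigma|$.

Let $v=\nabla\Phi/|\nabla\Phi|^2$ and $Lh=\operatorname{div}(vh)$. By
\eqref{cond}, $v$ and each of its derivatives are $O(|\eta|^{1-m})$ for
$|\eta|\ge1$. Since $v\cdot\nabla e^{\pm i\Phi}=\pm ie^{\pm i\Phi}$,
integrating by parts $N$ times gives
\[
\Big|\int e^{\pm i\Phi}h\Big|=\Big|\int e^{\pm i\Phi}L^Nh\Big|
\le C_N\int_{|\eta|\ge1}|\eta|^{A-N(m-1)}\,d\eta .
\]
As $m>1$, this is finite for large $N$.
\end{proof}

\section{From unit intervals to the whole line}\label{sec:proof}

Theorem \ref{thm:main} follows from two propositions. The first changes the
time interval, and the second changes the time exponent.

\subsection{Extending the time interval}

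\begin{prop}\label{prop:global}
Let $2\le q,r\le\infty$ and $\sigma\ge0$. Suppose that
$\sigma>\frac mr-\frac n2$, or that $\sigma=\frac mr-\frac n2$ and $r>2$. Then
$K_{loc}(X^r;\alpha)$ implies
\[
\|W^\sigma\langle D\rangle^\alpha u\|_{X^r(\R)}\le C\|f\|_2 .
\]
\end{prop}

\begin{proof}
Let $Tf=a(D)e^{it\Phi(D)}f$. For given $f$ this equals
$W^\sigma\langle D\rangle^\alpha u$ once $\epsilon$ is small. So by duality it
suffices to prove $\|T^*g\|_2\le C\|g\|_Y$ for bounded $g$ of bounded support.
We expand
\[
\|T^*g\|_2^2=\sum_{|j-k|\le1}\langle T^*g_j,T^*g_k\rangle
+\sum_{|j-k|\ge2}\langle T^*g_j,T^*g_k\rangle=:S_1+S_2 .
\]

Since $0\le a(\xi)\le\langle\xi\rangle^\alpha$, the estimate \eqref{transl}
applied to $a(D)\langle D\rangle^{-\alpha}f$ shows that
$T:L^2\to X^r(I_j)$ is bounded uniformly in $j$. Hence
$\|T^*g_j\|_2\le C\|g_j\|_Y$, and Lemma \ref{lem:mixed} gives
\[
|S_1|\le3\sum_j\|T^*g_j\|_2^2\le C\sum_j\|g_j\|_Y^2\le C\|g\|_Y^2 .
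\]

For $S_2$, Plancherel's theorem gives
\[
\langle T^*g_j,T^*g_k\rangle=\frac1{(2\pi)^n}
\int \mathcal K(t-s,x-y)\,g_j(s,y)\,\overline{g_k(t,x)}\,ds\,dy\,dt\,dx .
\]
When $|j-k|\ge2$, the integrand vanishes unless $|t-s|\ge1$ and $|x-y|\le2$.
Put $\kappa(t)=|t|^{-(n+2\sigma)/m}\chi_{\{|t|\ge1\}}$. By Lemma
\ref{lem:kernel},
\[
|S_2|\le C\int(\kappa*G)(t)\,G(t)\,dt\le C\|\kappa*G\|_r\|G\|_{r'} .
\]
If $\sigma>\frac mr-\frac n2$, then $\kappa\in L^{r/2}(\R)$, and Young's
inequality gives $\|\kappa*G\|_r\le C\|G\|_{r'}$. In the case of equality,
which Theorem \ref{thm:Lee} does not need, we have $2<r<\infty$ and
$\kappa(t)\le|t|^{-2/r}$. The same bound then follows from the
Hardy--Littlewood--Sobolev inequality
$\||t|^{-2/r}*G\|_r\le C\|G\|_{r'}$ \cite[Theorem 4.3]{LL}. In both cases Lemma
\ref{lem:mixed} gives $|S_2|\le C\|g\|_Y^2$.
\end{proof}

\subsection{Raising the time exponent}

The next statement is the usual Sobolev embedding in $t$, one time derivative
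costing $m$ space derivatives. We include a direct proof.

\begin{prop}\label{prop:sobolev}
Let $2\le q\le\infty$, $2\le r<\tilde r\le\infty$ and
$\delta>m(\frac1r-\frac1{\tilde r})$. Then $K_{loc}(X^r;\alpha)$ implies
$K_{loc}(X^{\tilde r};\alpha-\delta)$.
\end{prop}

\begin{proof}
Let $s=\delta/m$ and $\rho(\tau)=\tau^{s-1}e^{-\tau}/\Gamma(s)$, so that
$\int_0^\infty\rho(\tau)e^{-i\tau\lambda}d\tau=(1+i\lambda)^{-s}$ for real
$\lambda$. Define $f_1$ by
$\hat f_1=(1+i\Phi)^s\langle\xi\rangle^{-\delta}\hat f$, and put
$w=\langle D\rangle^\alpha e^{it\Phi(D)}f_1$. Then $\|f_1\|_2\le C\|f\|_2$ and
\[
\langle D\rangle^{\alpha-\delta}u(t,x)
=\sum_{j\ge0}\int_{I_j}\rho(\tau)\,w(t-\tau,x)\,d\tau .
\]
Apply Young's inequality in $t$ to each term, with
$\frac1p=1-\frac1r+\frac1{\tilde r}$. (For the order $L^r_tL^q_x$, first take
the $L^q_x$ norm inside the integral.) The intervals $\I-I_j$ have length
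$5/2$, so \eqref{transl} gives
\[
\|\langle D\rangle^{\alpha-\delta}u\|_{X^{\tilde r}(\I)}
\le\sum_{j\ge0}\|\rho\|_{L^p(I_j)}\|w\|_{X^r(\I-I_j)}
\le C\|f\|_2\sum_{j\ge0}\|\rho\|_{L^p(I_j)} .
\]
The term $j=0$ is finite because $s>\frac1r-\frac1{\tilde r}=1-\frac1p$, and
the other terms decay exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $K_{loc}(X^{\tilde r};\alpha-\delta)$, by hypothesis if $\tilde r=r$
and by Proposition \ref{prop:sobolev} if $\tilde r>r$. Now apply Proposition
\ref{prop:global} with $(\tilde r,\alpha-\delta)$ in place of $(r,\alpha)$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

We use the standard scaling test. For $\lambda>0$ let
$\hat f=\lambda^{-n/2}\chi_{\{\lambda\le|\xi|\le2\lambda\}}$, so that $\|f\|_2$
does not depend on $\lambda$. If $|x|\le c\langle\lambda\rangle^{-1}$ and
$|t|\le c\lambda^{-m}$ with $c$ small, then $x\in\B^n$ and
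$|x\cdot\xi+t\Phi(\xi)|\le1$ on the support of $\hat f$. For these $(t,x)$,
\[
\operatorname{Re}W^\sigma\langle D\rangle^{\alpha-\delta}u(t,x)
\ge c\,\lambda^{\frac n2+\sigma}\langle\lambda\rangle^{\alpha-\delta-\sigma}.
\]
Thus, in either order of integration, \eqref{main} forces
\begin{equation}\label{test}
\lambda^{\frac n2+\sigma-\frac m{\tilde r}}
\langle\lambda\rangle^{\alpha-\delta-\sigma-\frac nq}\le C
\qquad\text{for all }\lambda>0 .
\end{equation}

\subsection{Low frequencies}

Letting $\lambda\to0$ in \eqref{test} proves (i). For (ii), take $q=r=2$ and
$\alpha=0$. In both orders the local estimate holds by conservation of the
$L^2$ norm. If $m>n$, we may choose $2<\tilde r<2m/n$. By (i) with $\sigma=0$,
the estimate $K_{glb}(X^{\tilde r};-\delta)$ then fails for every $\delta$.

\subsection{High frequencies}

Letting $\lambda\to\infty$ in \eqref{test} gives, whatever $\sigma$ is,
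\begin{equation}\label{high}
\alpha-\delta\le\frac nq+\frac m{\tilde r}-\frac n2 .
\end{equation}
We claim that $K_{loc}(L^q_xL^2_t;\alpha)$ holds for all $q$ and all
$\alpha<\frac{m-n}2$. Near any nonzero point there are smooth coordinates
$(\tau,\omega)\in\R\times\R^{n-1}$ with $\tau=\Phi(\xi)$. If $\hat f$ is
supported in a small such patch, Plancherel's theorem in $\tau$ and the
Cauchy--Schwarz inequality in $\omega$ give
$\sup_x\|u(\cdot,x)\|_{L^2(\R)}\le C\|f\|_2$. Covering $\{1\le|\xi|\le2\}$ by
finitely many patches and rescaling, we get
\[
\sup_x\|u(\cdot,x)\|_{L^2(\R)}\le C\lambda^{\frac{n-m}2}\|f\|_2
\qquad\text{if }\operatorname{supp}\hat f\subset\{\lambda\le|\xi|\le2\lambda\}.
\]
The claim follows by summing over dyadic $\lambda\ge1$, since the frequencies
$|\xi|\le1$ contribute at most $C\|f\|_2$ pointwise.

Now suppose that Theorem \ref{thm:main} held with a coefficient $m_0<m$ in the
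condition on $\delta$. Take $r=2$ and fix $\tilde r>2$. Letting
$\alpha\uparrow\frac{m-n}2$ and $\delta\downarrow m_0(\frac12-\frac1{\tilde r})$
in \eqref{high}, we obtain $(m-m_0)(\frac12-\frac1{\tilde r})\le\frac nq$. This
is false for large finite $q$, which proves (iii). \qed

\begin{rem}
The two obstructions correspond to two points in \cite{JLee}. In Lemma 2.1
there, the low frequency term is estimated using the boundedness of the time
interval, and this step does not carry over to $\R$. Also, Theorem 3.1 there
gives after rescaling the condition
$\delta>(m+n)(\frac1r-\frac1{\tilde r})$. The statement to which that argument
leads, with this larger $\delta$ and for frequencies $|\xi|\ge1$, is contained
in Theorem \ref{thm:main} for every $m>1$.
\end{rem}

\end{document}
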